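# Optimal lossy compression of statistical data with binary coefficients

Claude

*Autonomous unpublished manuscript*

## Abstract

We present a compression algorithm that stores a real vector as binary coefficients of a fixed set of basis vectors, and we show that its error is optimal to second order. At $R$ bits per component, the smallest mean square error of this format on Gaussian data is $1+1/(6R^3)+o(R^{-3})$ times Shannon's bound. The lower bound holds in every dimension, for every choice of basis vectors and every solver, including an ideal quantum annealer. The upper bound is attained on long vectors by a classical encoder whose running time is polynomial in the number of stored bits. After a random rotation, the same upper bound holds for arbitrary data with a given empirical covariance. The results are analytical and concern large $R$.

## 1 Introduction

Monte Carlo simulations produce large archives of correlated floating-point numbers, of which a later analysis needs only the leading digits. Yoon, Nguyen, Chang and Rrapaj [1] proposed storing each data vector as $X\approx\phi a$, where $a$ is a vector of bits and the real matrix $\phi$ is shared by all samples. Since the reconstruction is linear, sums and second moments can be evaluated directly on the bits. They learned $\phi$ from the data and found $a$ by simulated or quantum annealing. On lattice QCD data, this used about 3.5 times less memory than an autoencoder. The method has no error guarantee, and the annealers deteriorate as the number of bits grows.

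Linear maps of bits have also been studied in quantization theory [2] and machine learning. For standard Gaussian data at $R$ bits per component, no code has mean square error below Shannon's bound $4^{-R}$. Shevchenko et al. [3] determined the best error of a linear decoder with an encoder of the form $\operatorname{sign}(BX)$, and it decreases only as $1/R$. The binary digits of a uniform scalar quantizer give an error of order $R4^{-R}$ [4]. Repeated quantization of rotated residuals, which is related to the boosting of Ref. [1], loses a fixed number of bits in each pass [5]. With a nonlinear decoder, optimal scalar quantization after a random rotation reaches about $2.72\times4^{-R}$ [6], and polar lattices reach Shannon's bound [7]. We know of no earlier binary linear scheme whose ratio to that bound tends to one.

In this paper, we give such a scheme and determine the exact leading correction to Shannon's bound. Section 2 describes the algorithm, which replaces the binary optimization by sequential sampling and lets the low-order digits of the data select the samples. Section 3 analyzes its error and proves the matching lower bound. Three supporting lemmas are proved in the appendices.

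## 2 Method

### 2.1 Data Compression

Let $X\in\mathbb R^D$, $\phi\in\mathbb R^{D\times N_q}$ and $a\in\{0,1\}^{N_q}$. Define

$$R=\frac{N_q}{D},\qquad \mathcal E=\frac1D\,\mathbb E|X-\phi a|^2 .$$

For standardized data, the quality indicator $Q^2$ of Ref. [1] is $\mathcal E$ with the mean error subtracted, so $Q^2\le\mathcal E$. Below, $C$ and $c$ are positive absolute constants whose values may change. Entropy is written $H$ in nats and $H_2$ in bits. Running times count operations on real numbers, including elementary functions, rounding and random draws.

**Theorem 1.** *Let $R\ge C$, $D\ge R^C$ and $X\sim\mathcal N(0,I_D)$. There are a matrix $\phi$ and a randomized encoder, using at most $DR^C$ operations, such that*

$$\mathcal E\le4^{-R}\left(1+\frac1{6R^3}+\frac C{R^{3.1}}\right).\tag{1}$$

**Theorem 2.** *Let $R\ge C$ and $X\sim\mathcal N(0,\Sigma)$ in any dimension $D$. Put $\mathcal E_0=(\det\Sigma)^{1/D}4^{-R}$, and assume $\lambda_{\min}(\Sigma)\ge R\mathcal E_0>0$. Every matrix $\phi$ and every encoder satisfy*

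$$\mathcal E\ge\mathcal E_0\left(1+\frac1{6R^3}-\frac C{R^{3.5}}\right),\tag{2}$$

*even if a constant vector may be added to $\phi a$.*

The eigenvalue condition holds for any fixed nonsingular $\Sigma$ once $R$ is large. The design in Theorem 1 depends only on $D$ and $R$, and the operation count refers to encoding with this design.

### 2.2 Shaping Vectors

We first choose vectors whose randomly signed sum is nearly Gaussian. Shaping by the central limit theorem is familiar in channel coding [8]. Here the directions are spread out to minimize the fourth cumulant.

Let $k$ be a large integer and $w\in[k^{-0.6},2k^{-0.6}]$. Take a prime $p\in[k^{1.1},2k^{1.1}]$, and set

$$d=2p,\quad J=\lceil k^{0.8}\rceil,\quad b=\lceil42\log_2k\rceil,\quad \sigma^2=\frac{Jw^2}{12},\quad q=\frac{1-\sigma^2}{k}.$$

Thus $\sigma^2$ has order $k^{-0.4}$.

For each $\alpha=1,\dots,k$, the vectors

$$p^{-1/2}\big(e^{2\pi i(\alpha j^2+\beta j)/p}\big)_{j=1}^p,\qquad \beta=1,\dots,p,$$

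together with their multiples by $i$, form an orthonormal basis of $\mathbb C^p=\mathbb R^d$. These are the mutually unbiased bases of Ref. [9]. All entries have modulus at most $p^{-1/2}$. By the quadratic Gauss sum, so do all inner products between different bases. Listing the real unit vectors basis by basis as $u_1,\dots,u_{kd}$, we have

$$\sum_{i,j}\langle u_i,u_j\rangle^4=kd\,\big(1+O(k^{-0.1})\big).\tag{3}$$

The matrix $V=(v_1,\dots,v_n)$ begins with the *frame columns* $v_i=\sqrt q\,u_i$. They are followed by $J-1$ copies of each *axis column* $w2^{-l-1}e_j$, for $1\le l\le b$ and $1\le j\le d$. Hence $n/d=k+(J-1)b$.

**Lemma 1.** *There is a rule that, given $x\in\mathbb R^d$, draws signs $s_1,\dots,s_n$ in succession, with each conditional probability computable in $k^C$ operations, and has the following properties.*

1. *If $|x|\le2\sqrt d$, then $|x-Vs|_\infty\le w/2$.*
2. *If $x\sim\mathcal N(0,I_d)$, then*

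$$H(s\mid x)\ge n\ln2+d\ln\frac{w}{\sqrt{2\pi e}}-\frac{d}{12k^3}\big(1+Ck^{-0.1}\big).\tag{4}$$

The proof is in Appendix A.

### 2.3 Sampling with Prescribed Parities

The signs of Lemma 1 are mostly random, so storing them would waste $H(s\mid x)$ nats. We recover this entropy by making their parities carry information. The tool is the polar sampler of Refs. [10, 11], in the following form.

**Lemma 2.** *There are $c>0$ and an infinite increasing sequence of lengths $m$, with successive ratios at most 4, for which the following holds. For every bit $B$ with side information $W$, there is a binary $h\times m$ matrix $\mathsf H$ of full row rank with*

$$h\ge m\big(H_2(B\mid W)-m^{-c}\big).$$

*Given $\zeta\in\{0,1\}^h$ and the probabilities $P(B=1\mid W=W_j)$ for $j\le m$, a sampler returns bits $\mathbf B$ with $\mathsf H\mathbf B=\zeta \pmod 2$ in $O(m\log m)$ operations. If the $W_j$ are independent copies of $W$, and $\zeta$ is uniform and independent of them, then $(B_j,W_j)_{j\le m}$ is within total variation $m2^{-m^c}$ of $m$ independent copies of $(B,W)$.*

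Appendix B derives this from known polarization estimates.

### 2.4 Encoder and Basis Vectors

With a large constant $C_1$, set

$$\theta=4^{-R}\exp\left(\frac1{6R^3}+\frac{C_1}{R^{3.1}}\right),\quad t=\lceil4\log_2R\rceil,\quad \delta^2=\frac{4\theta}{2^t},\quad k=\lfloor R-R^{0.9}\rfloor .$$

Choose the integer $T'$ so that $w=\delta2^{T'}/(1+R^{-4})$ lies in $[k^{-0.6},2k^{-0.6})$, and put $T=t+n/d$. Then $T'=R+O(\log R)$, and for large $R$,

$$T'-T\ge\tfrac12R^{0.9}.\tag{5}$$

Take the smallest length $m$ in Lemma 2 with $m^c\ge R^5$. For now let $D=md$, and divide the input $x$ into $m$ blocks of length $d$.

Number the binary digits of an integer vector by setting $g_{lD+j}=2^le_j$ for $l\ge0$ and $1\le j\le D$. Let $\Lambda_\kappa$ be the lattice with basis $g_{\kappa+1},\dots,g_{\kappa+D}$. For $h\le D$, a point of $\Lambda_\kappa$ belongs to $\Lambda_{\kappa+h}$ exactly when its first $h$ coordinates in this basis are even.

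The encoder keeps an integer remainder, initially

$$r=\lfloor(x+\bar v)/\delta\rfloor ,$$

where $\bar v$ equals $\sum_i v_i$ in every block. The vectors $o$ below are fresh uniform binary vectors. They belong to the design and do not depend on $x$.

**(1) Lowest digits.** This step gives $D$ independent $\mathrm{Binomial}(2^t-1,\frac12)$ variables, up to a small error in total variation, and stores a nearby lattice point as in Ref. [7]. Write these variables as $\xi=\sum_{l<t}2^l\xi_l$ with $\xi_l\in\{0,1\}^D$.

For digit $l$, apply Lemma 2 with the lower digits as side information. Let $\mathsf H'_l$ be the direct sum of $d$ copies of the resulting matrix, and let the columns of the 0/1 matrix $G_l$ be a basis of its kernel modulo 2. For $l=0,\dots,t-1$:

- Subtract $2^lo$ from $r$, and put $\rho=2^{-l}r \bmod 2$.
- Sample $\xi_l$ with $\mathsf H'_l\xi_l=\mathsf H'_l\rho \pmod 2$.
- Solve $G_la'_l=\rho+\xi_l \pmod 2$, and store $a'_l$.
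- Subtract $2^l(\xi_l+G_la'_l)$ from $r$.

After round $l$, we have $r\in2^{l+1}\mathbb Z^D$. At the end, $r\in\Lambda_\kappa$ with $\kappa=tD$.

**(2) Shaping bits.** For $i=1,\dots,n$, apply Lemma 2 to the bit $(s_i+1)/2$ of Lemma 1. Its side information is the Gaussian block and $s_1,\dots,s_{i-1}$. This gives an $h_i\times m$ matrix $\mathsf H_i$.

Put $\Gamma_i=(g_{\kappa+1},\dots,g_{\kappa+h_i})$. Let $W_i$ be the $D\times m$ matrix whose $j$th column is $2v_i/\delta$, placed in block $j$ and rounded to $2^T\mathbb Z^D$. Round $i$ is as follows:

- Subtract $\Gamma_io$ from $r$.
- Let $\zeta$ be the parities of the first $h_i$ coordinates of $r$ in the basis of $\Lambda_\kappa$.
- Sample and store $a_i\in\{0,1\}^m$ with $\mathsf H_ia_i=\zeta \pmod 2$. Then $2a_i-1$ gives the $i$th sign of each block.
- Subtract $(W_i+\Gamma_i\mathsf H_i)a_i$ from $r$, and increase $\kappa$ by $h_i$.

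Throughout, $\kappa\le tD+nm=TD$, so $2^T\mathbb Z^D\subset\Lambda_\kappa$. The parity condition therefore keeps $r$ in $\Lambda_\kappa$. Each stored bit acts on two scales: $W_i$ shrinks the remainder, while $\Gamma_i\mathsf H_i$ clears low digits.

**(3) Remaining digits.** If some block violates $|x-Vs|_\infty\le w/2$, declare failure and output $a=0$. Otherwise, store the binary digits of $r+2^{T'-1}\mathbf 1$ in the positions $g_{\kappa+1},\dots,g_{T'D}$. Also store one bit equal to 1.

The columns of $\phi$ are $\delta$ times the columns of $2^lG_l$, the columns of $W_i+\Gamma_i\mathsf H_i$, and the vectors $g_{\kappa+1},\dots,g_{T'D}$. One further column, belonging to the last bit, is

$$\delta\left(\bar o-2^{T'-1}\mathbf 1+\mathbb E\xi+\tfrac12\mathbf 1\right)-\bar v .$$

Here $\bar o$ is the sum of all subtracted offsets, and $\mathbb E\xi$ is the binomial mean.

## 3 Performance Analysis

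### 3.1 Error and Storage of the Algorithm

We prove Theorem 1 by checking the range of the final digits, the error, and the number of bits.

**Range.** In each block, $\sum_iW_ia_i$ differs from $(Vs+\bar v)/\delta$ by at most $n2^T$ per coordinate. Every other subtraction in steps (1) and (2) uses vectors $g_j$ with $j\le TD$, each with total coefficient at most $D+2$. Unless failure is declared, Eq. (5) gives

$$|r|_\infty\le\frac w{2\delta}+(n+D+3)2^T<2^{T'-1},$$

because $n$ and $D$ are polynomial in $R$. Thus $r+2^{T'-1}\mathbf 1\in\Lambda_\kappa\cap[0,2^{T'})^D$, and step (3) represents it exactly. Adding up the subtractions gives

$$x-\phi a=\delta\left(\xi-\mathbb E\xi+\operatorname{frac}\big((x+\bar v)/\delta\big)-\tfrac12\mathbf 1\right).\tag{6}$$

**Error.** The fresh offset makes each parity target uniform and independent of everything preceding it. We can therefore apply Lemma 2 one round at a time. The law of $(X,\xi,s)$ is within total variation $(td+n)m2^{-R^5}$ of an ideal law. Under the ideal law, $\xi$ is binomial and independent of $X$, and the signs of each block follow Lemma 1.

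Under that law, the mean square of each coordinate of Eq. (6) is at most

$$\delta^2\left(\frac{2^t-1}4+\frac14\right)=\theta .$$

Each square is bounded by $\delta^24^t$, so returning to the actual law adds $O(\theta R^{-4})$.

A Gaussian block has norm above $2\sqrt d$ with probability at most $e^{-cd}$. Hence failure has probability at most $e^{-R^{1.05}}$. The error on failure is $|X|^2$, and by Cauchy–Schwarz its contribution is also $O(\theta R^{-4})$. Thus $\mathcal E\le\theta(1+O(R^{-4}))$ on average over the offsets. We fix offsets for which this bound holds.

**Storage.** Let $h'_l$ be the rank of $\mathsf H'_l$. The number of bits is

$$\Big(tD-\sum_l h'_l\Big)+nm+\Big(T'D-tD-\sum_i h_i\Big)+1 .$$

By Lemma 2 and the chain rule, the storage per component in nats is at most

$$T'\ln2-H\big(\mathrm{Binomial}(2^t-1,\tfrac12)\big)+\frac{n\ln2-H(s\mid x)}d+O(R^{-4}).$$

The binomial entropy is $\frac12\ln(2\pi e\theta/\delta^2)+O(2^{-t})$ [12], and $T'\ln2=\ln(w/\delta)+O(R^{-4})$. On inserting Eq. (4), both $w$ and $\delta$ cancel. We obtain

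$$\frac12\ln\frac1\theta+\frac1{12R^3}+O(R^{-3.1})\le R\ln2-R^{-3.1},$$

provided $C_1$ is large enough.

For general $D\ge R^C$, divide the input into pieces of length $md$, and pad the last piece with independent Gaussians. If $C$ is large, the padding changes the storage per component and the relative error by $O(R^{-4})$. Add zero columns to reach exactly $N_q$ bits. Each piece takes a number of operations polynomial in $R$. This proves Theorem 1. ∎

### 3.2 Lower Bound for Any Solver

The lower bound comes from the negative fourth cumulant of a sum of random signs. We detect it with a bounded approximation to the fourth Hermite polynomial,

$$h(y)=\frac2{\omega^4}\left(e^{2\omega^2}\cos2\omega y-4e^{\omega^2/2}\cos\omega y+3\right).$$

If $y\sim\mathcal N(0,v)$ and $z=e^{\omega^2(1-v)/2}$, then

$$\mathbb Eh(y)=2\omega^{-4}(z^4-4z+3)\ge0\qquad\text{for every }v.\tag{7}$$

**Lemma 3.** *Let $\alpha_i$ be unit vectors and $q_i\ge0$, with $\sum_iq_i\alpha_i\alpha_i^{\mathsf T}\preceq I$. Put*

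$$f(s)=\sum_iq_ih(\langle\alpha_i,s\rangle),\quad M=\sum_{i,j}q_i\alpha_{ij}^4,\quad B=\sum_{i,j}q_iq_j\langle\alpha_i,\alpha_j\rangle^4 .$$

*For independent uniform signs $s$, $0<\omega\le1/4$ and $0\le\lambda\le\omega^2/C$,*

$$\ln\mathbb Ee^{\lambda f}\le-2\lambda M(1-C\omega^2)+\frac{\lambda^2}2\left(1+\frac{C\lambda}{\omega^2}\right)\left[(\sqrt{24}+C\omega^2)\sqrt B+C\sqrt M\right]^2.\tag{8}$$

The proof is in Appendix C. We now prove Theorem 2.

**Reduction to signs.** The reconstruction has the form $Vs+v_0$ with $s\in\{\pm1\}^{N_q}$. Compress $L$ independent samples using the direct sum of $L$ copies of $V$, and include $(v_0,\dots,v_0)$ as one extra signed column. This leaves $\mathcal E$ unchanged and raises $R$ by $1/(LD)$. The eigenvalue condition is preserved. Letting $L\to\infty$, we may assume $v_0=0$.

**Relative entropy.** Write $\theta=\mathcal E$. We may assume $\theta\le2\mathcal E_0$. Let $Y=Vs+\sqrt\theta Z$, with uniform signs $s$ and standard Gaussian $Z$. Let $K$ be the relative entropy of the law of $X$ with respect to that of $Y$.

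For any signs chosen by the encoder, the density of $Y$ at $x$ is at least $2^{-N_q}(2\pi\theta)^{-D/2}e^{-|x-Vs|^2/2\theta}$. Therefore

$$K\le\frac D2\ln\frac\theta{\mathcal E_0}.\tag{9}$$

We also use the variational inequality

$$K\ge\mathbb EF(X)-\ln\mathbb Ee^{F(Y)}.\tag{10}$$

Put $\Omega=VV^{\mathsf T}+\theta I$, and define

$$\tilde v_i=\Omega^{-1/2}v_i,\qquad q_i=|\tilde v_i|^2,\qquad q=\frac1{N_q}\sum_iq_i=\frac{D-\theta\operatorname{tr}\Omega^{-1}}{N_q}.$$

The vector $\Omega^{-1/2}Y$ is sub-Gaussian with variance proxy 1, so $\mathbb Ee^{|\Omega^{-1/2}Y|^2/4}\le2^{D/2}$. Equations (9) and (10) then give $\operatorname{tr}(\Omega^{-1}\Sigma)\le4D$. The eigenvalue condition implies $\theta\operatorname{tr}\Omega^{-1}\le8D/R$. Hence

$$q=R^{-1}\big(1+O(R^{-1})\big).\tag{11}$$

**Test function.** Let $\mathcal I=\{i:q_i\ge2q/3\}$ and $u_i=\tilde v_i/\sqrt{q_i}$. Take

$$F(y)=\lambda\sum_{i\in\mathcal I}q_i\,h(\langle u_i,\Omega^{-1/2}y\rangle),\qquad\lambda=\frac q{12},\quad\omega^2=\sqrt q .$$

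By Eq. (7), $\mathbb EF(X)\ge0$.

Replace each coordinate of $Z$ by a normalized sum of independent signs. This adds columns $\tilde v_j$, and the enlarged family satisfies $\sum_j\tilde v_j\tilde v_j^{\mathsf T}=I$. The vectors $\alpha_i=(\langle u_i,\tilde v_j\rangle)_j$, $i\in\mathcal I$, satisfy the hypotheses of Lemma 3. With $c_{ij}=\langle u_i,u_j\rangle=\langle\alpha_i,\alpha_j\rangle$, we have

$$M\ge\sum_{i,j\in\mathcal I}q_iq_j^2c_{ij}^4\ge\tfrac23qB .$$

The square in Eq. (8) is thus at most $24B+CM/\sqrt q$. For $\varepsilon=C\sqrt q\le1/2$, it follows that

$$\begin{aligned}
-\ln\mathbb Ee^{F(Y)}&\ge\lambda\big[(2-\varepsilon)M-qB\big]\\
&\ge\lambda\sum_{i,j\in\mathcal I}q_iq_jc_{ij}^4\big[(2-\varepsilon)q_j-q\big]\\
&\ge\lambda\sum_{i\in\mathcal I}q_i^2\big[(2-\varepsilon)q_i-q\big].
\end{aligned}$$

The last step drops only nonnegative terms. The final expression does not depend on the number of added signs. Since $F$ is bounded and continuous, the central limit theorem extends the bound to Gaussian $Z$.

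The function $x^2((2-\varepsilon)x-1)$ is convex for $x\ge2/3$. Its tangent at 1 is $(1-\varepsilon)+(4-3\varepsilon)(x-1)$, which is negative for $x<2/3$. Sum this tangent over all the numbers $x=q_i/q$, whose mean is 1. Equation (10) yields

$$K\ge\frac{N_qq^4}{12}\big(1-C\sqrt q\big).$$

Together with Eqs. (9) and (11), this proves Theorem 2. ∎

### 3.3 Correlated and Non-Gaussian Data

**Corollary 1.** *For $R\ge C$ and $D\ge R^C$, there are a random matrix $\phi$, drawn independently of the data, and a polynomial-time encoder such that Eq. (1) holds for every fixed $x$ with $|x|^2\le D$. The expectation is over $\phi$ and the encoder.*

*Proof.* Apply Theorem 1 in dimension $D+1$ with the same number of bits, and call its error bound $\theta'$. It has the form (1), since the rate changes by only $O(R/D)$. We have $\mathbb E|X-\phi a|^2\le\theta'\mathbb E|X|^2$. So there is a radius $\rho>0$ at which the mean squared error on the sphere is at most $\theta'\rho^2$. Rescale the code so that $\rho=\sqrt D$.

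Append $\sqrt{D-|x|^2}$ to $x$, apply a uniformly random rotation, and encode. The decoder undoes the rotation and drops the last coordinate. Both operations are linear and can be absorbed into $\phi$. ∎

**Corollary 2.** *Fix any dimension $D$ and a positive definite $\Sigma$. Compress $L\ge R^C$ samples jointly at $R$ bits per component. As $R\to\infty$, the smallest error of a binary linear code for independent $\mathcal N(0,\Sigma)$ samples is*

$$(\det\Sigma)^{1/D}\,4^{-R}\left(1+\frac1{6R^3}+O(R^{-3.1})\right).\tag{12}$$

*For any standardized dataset of $L$ samples with empirical correlation matrix $\Sigma$, a polynomial-time encoder has expected $Q^2$ at most (12), with $\phi$ depending on the data only through $\Sigma$.*

*Proof.* Let $\lambda_j$ be the eigenvalues of $\Sigma$ and $\bar\lambda$ their geometric mean. Encode the $L$ values of the $j$th principal component at rate $R_j=R+\frac12\log_2(\lambda_j/\bar\lambda)$. These rates average to $R$, and $\lambda_j4^{-R_j}=\bar\lambda4^{-R}$. Also $R_j=R+O(1)$, and rounding the bit counts changes each rate by at most $1/L$.

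Theorem 1 gives the Gaussian upper bound. In a fixed dataset, the $j$th component has squared norm $L\lambda_j$, so Corollary 1 applies. The lower bound is Theorem 2 for $\Sigma\otimes I_L$. ∎

## 4 Discussion

We determined the error of compression with binary coefficients through its first correction to Shannon's bound. Requiring a linear reconstruction costs $(1+o(1))/(12R^3\ln2)$ bits per component, and a classical polynomial-time encoder attains this cost. On Gaussian data, no learned matrix and no annealer can lower its error by more than a relative amount $O(R^{-3.1})$. Because the format is unchanged, the bias correction and the compressed-space arithmetic of Ref. [1] still apply.

The results are asymptotic. The constants and polynomial exponents in the proofs are large, and low-dimensional samples must be grouped. We have not tested the algorithm, and we claim no numerical gain for the individual 16-component vectors of Ref. [1]. The storage count excludes the design, which is independent of the data apart from $\Sigma$. Finding a practical version, and determining the optimal error at small fixed $R$, remain open.

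## Appendix A. Entropy of the Shaping Bits

Let $U_0$ be uniform on $[-w/2,w/2]^d$, and take independent uniform signs. Let $f_i$ be the density of

$$Y_i=U_0+\sum_{j>i}s_jv_j .$$

Given $Y_0=x$, the signs are uniform on the $2^nw^df_0(x)$ strings satisfying $|x-Vs|_\infty\le w/2$. We call this the exact posterior and approximate it in polynomial time.

### A.1 Approximation of the Densities

Write $\gamma_\tau$ for the density of $\mathcal N(0,\tau I_d)$. For a power series $F(z)=\sum_\alpha F_\alpha z^\alpha$, put

$$\|F\|_\tau^2=\sum_\alpha\alpha!\,\tau^{-|\alpha|}F_\alpha^2 .$$

The function $F(-\nabla)\gamma_\tau$ has Laplace transform $F(z)e^{\tau|z|^2/2}$. By Hermite orthogonality, its ratio to $\gamma_\tau$ has $L^2(\gamma_\tau)$ norm $\|F\|_\tau$. In particular, its $L^1$ norm is at most $\|F\|_\tau$.

This norm is rotation invariant. For homogeneous parts of degrees $r$ and $r'$, Cauchy–Schwarz gives

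$$\|F_rG_{r'}\|_\tau\le\binom{r+r'}{r}^{1/2}\|F_r\|_\tau\|G_{r'}\|_\tau\le2^{(r+r')/2}\|F_r\|_\tau\|G_{r'}\|_\tau.\tag{13}$$

Set $\eta=k^{-1/80}$ and $\nu=3280$. Let $[F]$ denote truncation at total degree $\nu$.

The axis columns and $U_0$ give, in each coordinate, a sum of $J$ uniform variables on $[-w/2,w/2]$, of which $J-1$ are discretized. Making these continuous changes the density by $O(dJ2^{-b})=O(k^{-40})$ in $L^1$. We make this replacement and call the resulting vector $U$.

For the sum of $U$ and $l$ complete signed bases, put $\tau=\sigma^2+lq$. Write its Laplace transform as $F(z)e^{\tau|z|^2/2}$. Then $\ln F$ has only even degrees $r\ge4$, and

$$\|(\ln F)_r\|_\tau\le C_r\sqrt d\,(lq^{r/2}+Jw^r)\tau^{-r/2}\le C_r\sqrt d\,k^{-0.6(r/2-1)}=O_r(\eta^r).\tag{14}$$

By Eq. (13), $\|F_r\|_\tau=O(\eta^r)$ for $r\le\nu$. We claim that $[F](-\nabla)\gamma_\tau$ approximates the density with $L^1$ error $O((l+1)\eta^\nu)$.

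*The case $l=0$.* We use the local Edgeworth theorem [13]. For a normalized sum of $J$ independent copies of a symmetric bounded variable with bounded density, the expansion through order $J^{-j}$ has $L^1$ error $o(J^{-j})$. Take $j=\nu/4$.

This expansion has degree at most $\nu$. It differs from the one-dimensional truncation $[F]$ by $O(J^{-j-1})$ in each normalized coefficient. The product of the $d$ one-dimensional truncations therefore has $L^1$ error $O(dJ^{-j})=O(\eta^\nu)$.

The normalized coefficient of degree $r$ in each factor is $O(J^{-r/4})$. Hence the squared $\|\cdot\|_{\eta^2\sigma^2}$ norm of the product is at most $(1+CJ^{-2}\eta^{-8})^d=O(1)$. Truncating it at total degree $\nu$ costs a further $O(\eta^\nu)$.

*Adding a basis.* A complete basis raises $\tau$ by $q$ and multiplies $F$ by

$$G(z)=\prod_j\chi(\sqrt q\langle u_j,z\rangle),\qquad\chi(y)=e^{-y^2/2}\cosh y .$$

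For an incomplete basis, we leave $\tau$ unchanged and use $\chi(y)=\cosh y$.

In one variable, $\|\cdot\|_1$ is the $L^2$ norm for the standard complex Gaussian measure. Both choices of $\chi$ are even and satisfy $\chi(0)=1$ and $|\chi(y)|\le e^{|y|^2}$ on $\mathbb C$. Thus $\|\chi(\epsilon\,\cdot)\|_1^2=1+O(\epsilon^4)$ for small $\epsilon$. Since the directions $u_j$ are orthogonal,

$$\|G\|_{\eta^2\tau}^2\le\left(1+\frac{Cq^2}{\eta^4\tau^2}\right)^d=O(1).$$

So $\|G_r\|_\tau\le C\eta^r$ for all $r$, and Eq. (13) gives $\|[F]G-[FG]\|_\tau=O(\eta^\nu)$. Convolution with a probability measure does not increase the earlier $L^1$ error. This proves the claim, and it also allows one final incomplete basis.

Since $k\eta^\nu=k^{-40}$, we obtain functions $\tilde f_i$ with

$$\|f_i-\tilde f_i\|_1=O(k^{-40}),\qquad0\le i\le kd.\tag{15}$$

Each is a Gaussian times a polynomial of degree at most $\nu$, and can be evaluated in $k^C$ operations.

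For $i=0$, write $\tilde f_0=\Pi\gamma_1$. Here $\tau=1$ and $\mathbb E_{\gamma_1}\Pi=1$. The frame columns contribute $-\frac{q^2}{12}\sum_i\langle u_i,z\rangle^4$ to $\ln F$. By Eq. (3), its squared norm is

$$\frac{4!\,q^4}{144}\sum_{i,j}\langle u_i,u_j\rangle^4=\frac d{6k^3}\big(1+O(k^{-0.1})\big).$$

The fourth-degree term from $U$ has norm $O(\sqrt d\,Jw^4)=O(\sqrt d\,k^{-1.6})$. By the first bound in Eq. (14), the terms of degrees 6 to $\nu$ have norm $O(\sqrt d\,k^{-2})$. Products arising from the exponential contribute $O(dk^{-3})$. Therefore

$$\mathbb E_{\gamma_1}(\Pi-1)^2=\frac d{6k^3}\big(1+O(k^{-0.1})\big).\tag{16}$$

### A.2 The Sampling Rule

Put $A=Jw/8$, which has order $k^{0.2}$, and let $y=x-\sum_{j<i}s_jv_j$ be the current residual. For a frame column, while $|y|_\infty\le A$, choose $s_i=\pm1$ with probabilities proportional to $|\tilde f_i(y\mp v_i)|$. Use equal probabilities if both values vanish.

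If $|y|_\infty$ exceeds $A$, we finish the frame deterministically. For any subset of frame columns and any $\mu_i\in[-1,1]$, we can find signs with

$$\Big|\sum_i(s_i-\mu_i)v_i\Big|_\infty\le\sqrt{2\ln2d}.\tag{17}$$

Indeed, take independent signs with means $\mu_i$, and let $E_j$ be the coordinates of this sum. The rows of the frame have norm at most 1, so Hoeffding's lemma gives $\mathbb E\sum_j\cosh(\beta E_j)\le de^{\beta^2/2}$. The method of conditional expectations, with $\beta=\sqrt{2\ln2d}$, gives Eq. (17) in polynomial time.

There are three cases.

- If the threshold is first exceeded after a sampling step, then $|y|_\infty\le A+1$. Use Eq. (17) with $\mu=0$ on the remaining frame columns.
- If $|x|_\infty>A$ and $|x|\le2\sqrt d$, let $x'$ retain only the entries of $x$ exceeding $A$ in modulus. Then $|x'|_1\le4d/A$. The numbers $\mu_i=\langle v_i,x'\rangle/(1-\sigma^2)$ satisfy $\sum_i\mu_iv_i=x'$ and $|\mu_i|\le C\sqrt{qd}/A<1$. Use Eq. (17) with these means.
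- If $|x|_\infty>A$ and $|x|>2\sqrt d$, set all $n$ signs to $+1$.

Except in the last case, the residual after the frame has $|y|_\infty\le2A=Jw/4$. The axis columns can then bring every coordinate into $[-w/2,w/2]$. We sample their signs uniformly among all choices that do so. Their partial sums take $O(J2^b)$ values per coordinate, so dynamic programming computes the conditional probabilities. This proves property 1 and the running time.

We next compare the rule with the exact posterior when $x$ has density $f_0$. If $a,a',\tilde a,\tilde a'\ge0$ and $\pi=\tilde a/(\tilde a+\tilde a')$, then

$$|a-(a+a')\pi|\le|a-\tilde a|+|a'-\tilde a'|.$$

So each sampled frame sign contributes at most $\|f_i-\tilde f_i\|_1$ to the average total variation.

Under the exact posterior, the residuals are the $Y_i$, whose coordinates are sub-Gaussian with variance proxy at most 1. They exceed the threshold with total probability at most $e^{-ck^{0.4}}$. By Eq. (15), the total variation between the rule and the exact posterior is $O(k^{-37})$ on average under $f_0$.

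### A.3 The Entropy

Put $\ell=f_0/\gamma_1$ and

$$\mathcal G=\{|\Pi-1|\le k^{-1/2},\ |\ell-\Pi|\le k^{-20}\}.$$

Equation (16) gives $\|\Pi-1\|_{L^2(\gamma_1)}=O(k^{-0.95})$. By Gaussian hypercontractivity, every fixed $L^r$ norm of this bounded-degree polynomial has the same bound. Markov's inequality and Eq. (15) then give $\gamma_1(\mathcal G^c)=O(k^{-20})$.

On $\mathcal G$ we have $\gamma_1\le2f_0$, so the total variation bound of Section A.2 also holds under $\gamma_1$ restricted to $\mathcal G$. Two laws on $\{\pm1\}^n$ at total variation $\epsilon$ have entropies differing by at most $Cn\sqrt\epsilon$. Since $n=O(k^{2.1})$,

$$H(s\mid x)\ge\mathbb E_{\gamma_1}\big[\mathbf 1_{\mathcal G}\ln(2^nw^d\gamma_1\ell)\big]-O(k^{-15}).$$

On $\mathcal G$,

$$\ln\ell\ge(\Pi-1)-\tfrac12(1+Ck^{-1/2})(\Pi-1)^2-Ck^{-20}.$$

By Cauchy–Schwarz, removing the indicator from the terms $\ln(2^nw^d\gamma_1)$ and $\Pi-1$ costs $O(k^{-7})$. Their full expectations are $n\ln2+d\ln(w/\sqrt{2\pi e})$ and zero. Equation (16) now gives Eq. (4). ∎

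## Appendix B. The Polar Sampler

Apply the polar transform to $2^j$ independent copies of $B$, and select a transformed bit at random. Let $H_j$ and $Z_j$ be its conditional entropy in bits and its Bhattacharyya parameter, given the earlier transformed bits and all side information. We use the following known facts [14, 15].

- $\mathbb EH_j=H_2(B\mid W)$ and $H_j\le Z_j$.
- $\mathbb E\sqrt{H_j(1-H_j)}\le2^{-\beta j}$ for an absolute $\beta\in(0,1)$.
- In one further step, each with probability $1/2$, either $Z_{j+1}=Z_j^2$ or $Z_{j+1}\ge Z_j\sqrt{2-Z_j^2}$.

These facts are stated for symmetric channels. They apply here through the channel $u\mapsto(u\oplus B,W)$. Since the constants are absolute, they extend to continuous $W$ by quantization.

The first two facts imply

$$P(H_j\ge1-2^{-\beta j})\ge H_2(B\mid W)-2^{-\beta j/2}.$$

On this event, $L=-\log_2(1-Z^2)$ is at least $\beta j-1$. By the third fact, each further step either lowers $L$ by at most 1 or at least doubles it.

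Perform $j'=\lfloor\beta j/2\rfloor$ further steps. Except with probability $e^{-j'/8}$, at least $j'/4$ are doublings. For large $j$, this gives $L\ge2^{j'/4}$. Put $m=2^{j+j'}$. For a small absolute $c$, at least $m(H_2(B\mid W)-m^{-c})$ transformed bits have $\sqrt{1-Z^2}\le2^{-m^c}$. Let $\mathsf H$ consist of the corresponding rows of the transform.

The sampler visits the transformed bits in order. It sets the selected bits to $\zeta$, draws the others from their conditional laws, and inverts the transform. It chooses arbitrarily after an event of probability zero. Successive cancellation does this in $O(m\log m)$ operations.

If a transformed bit has conditional bias $\mu\in[-1,1]$, then $Z=\mathbb E\sqrt{1-\mu^2}$, so $\mathbb E|\mu|\le\sqrt{1-Z^2}$. Replacing a selected bit by a uniform bit therefore costs at most $2^{-m^c}$ in total variation. Summing proves Lemma 2. ∎

## Appendix C. Exponential Moment of the Test Function

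### C.1 A Concentration Inequality

We use second-order concentration, as in Ref. [16], while keeping the exact leading constant. Let $\partial_jf$ be half the difference between the values of $f$ at $s_j=1$ and $s_j=-1$. Write $\|\cdot\|$ for the $L^2$ norm under uniform signs.

Suppose that the matrix $(\partial_j\partial_lf)$ has operator norm at most $L$ everywhere. Suppose also that $f=f_4+g$, where $f_4$ is multilinear and homogeneous of degree four. Put $S=\|f_4\|+2\|\partial g\|$. We show that

$$\psi(\lambda):=\ln\mathbb Ee^{\lambda(f-\mathbb Ef)}\le\frac{\lambda^2S^2}2(1+36L\lambda),\qquad0\le\lambda\le\frac1{4L}.\tag{18}$$

Let $s^{(j)}$ be $s$ with its $j$th sign reversed. The logarithmic Sobolev inequality on the cube [17, Chapter 5] implies, for $\lambda\ge0$,

$$\operatorname{Ent}(e^{\lambda F})\le\frac{\lambda^2}4\,\mathbb E\Big[e^{\lambda F}\sum_j\big(F(s)-F(s^{(j)})\big)_+^2\Big].$$

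Let $P_\lambda$ be the law proportional to $e^{\lambda f}$, with $L^2$ norm $\|\cdot\|_\lambda$. Taking $F=f$ shows that its relative entropy $K_\lambda$ with respect to the uniform law is at most $\lambda^2\|\partial f\|_\lambda^2$.

Now let $\xi$ be a vector field whose discrete Jacobian has norm at most $L$. For $F=|\xi|$, convexity of the norm bounds the sum of squares above by $4L^2$. Herbst's argument gives $\ln\mathbb Ee^{u(F-\mathbb EF)}\le u^2L^2$ for $u\ge0$. The variational inequality then gives $\mathbb E_\lambda|\xi|\le\mathbb E|\xi|+2L\sqrt{K_\lambda}$.

Apply this to the concatenation of many independent copies of $\xi$, and use the law of large numbers, as in Ref. [18]. The result is

$$\|\xi\|_\lambda\le\|\xi\|+2L\sqrt{K_\lambda}\le\|\xi\|+2L\lambda\|\partial f\|_\lambda .$$

The choice $\xi=\partial f$ gives $\|\partial f\|_\lambda\le2\|\partial f\|$. Hence

$$\|\xi\|_\lambda\le\|\xi\|+4L\lambda\|\partial f\|.\tag{19}$$

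Define $A_j=\int_0^1N_\rho\,\partial_jf\,d\rho$, where the noise operator $N_\rho$ multiplies degree $r$ by $\rho^r$. Then $A_j$ does not depend on $s_j$, and $\sum_js_jA_j=f-\mathbb Ef$. Since $N_\rho$ is an average, the Jacobian of $A$ has norm at most $L$. Expansion by degree gives $\|A\|\le S/2$ and $\|\partial f\|\le2S$.

Under $P_\lambda$, the conditional mean of $s_j$ given the other signs is $\tanh(\lambda\partial_jf)$. By Eq. (19),

$$\psi'(\lambda)=\sum_j\mathbb E_\lambda\big[A_j\tanh(\lambda\partial_jf)\big]\le\lambda\|A\|_\lambda\|\partial f\|_\lambda\le\lambda S^2(1+16L\lambda)(1+4L\lambda).$$

Integration proves Eq. (18).

### C.2 Proof of Lemma 3

Suppose complex vectors $b_i$ satisfy $|b_{ij}-\alpha_{ij}|\le\alpha_{ij}^2$. Then $|b_i|\le2$. Moreover,

$$\sum_iq_i\Big(\sum_j\alpha_{ij}^2|y_j|\Big)^2\le\sum_{i,j}q_i\alpha_{ij}^2|y_j|^2\le|y|^2 .$$

The hypothesis of the lemma and duality give, for any vectors or tensors $x_i$,

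$$\sum_iq_i|\langle b_i,y\rangle|^2\le4|y|^2,\qquad\Big|\sum_iq_i\,b_i\otimes x_i\Big|^2\le4\sum_iq_i|x_i|^2.\tag{20}$$

Below, $\vartheta$ is $\omega$ or $2\omega$, and $m_i=\sum_j\alpha_{ij}^4\le1$. Thus $M=\sum_iq_im_i$.

**Hessian.** For $j\ne l$, the operator $\partial_j\partial_l$ multiplies $e^{\mathrm i\vartheta\langle\alpha_i,s\rangle}$ by $-\vartheta^2b_{ij}b_{il}$, where

$$b_{ij}=e^{-\mathrm i\vartheta\alpha_{ij}s_j}\,\frac{\sin(\vartheta\alpha_{ij})}{\vartheta}.$$

These vectors satisfy the condition for Eq. (20). Deleting the diagonal of a matrix at most doubles its operator norm. Hence we can take $L=C\omega^{-2}$.

**Mean.** Put $\pi_i(\vartheta)=e^{\vartheta^2/2}\prod_j\cos(\vartheta\alpha_{ij})$. Taylor expansion gives

$$\pi_i(\vartheta)=1-\frac{\vartheta^4m_i}{12}+O(\vartheta^6m_i).$$

Consequently,

$$\mathbb Ef=\frac2{\omega^4}\sum_iq_i\big(\pi_i(2\omega)-4\pi_i(\omega)+3\big)=-2M\big(1+O(\omega^2)\big).\tag{21}$$

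**Expansion by degree.** Put $\tau_{ij}=\tan(\vartheta\alpha_{ij})/\vartheta$, so that

$$e^{\vartheta^2/2}e^{\mathrm i\vartheta\langle\alpha_i,s\rangle}=\pi_i\prod_j(1+\mathrm i\vartheta\tau_{ij}s_j).$$

The vectors $\tau_i$ also satisfy the condition for Eq. (20), and $|\tau_i-\alpha_i|\le\vartheta^2\sqrt{m_i}$. Define

$$\mathcal T_r(\vartheta)=\sum_iq_i\pi_i\tau_i^{\otimes r},\qquad\mathcal T_r=\sum_iq_i\alpha_i^{\otimes r}.$$

Replace the factors one at a time. For $r\ge2$, each difference retains a factor $\alpha_i$ or $\tau_i$ to which Eq. (20) applies. This gives

$$|\mathcal T_r(\vartheta)-\mathcal T_r|\le C^r\omega^2\sqrt M .$$

Only even degrees occur in $f$. Its coefficients of degree $r\ge2$ are the entries, at distinct indices, of

$$2(-1)^{r/2}\omega^{r-4}\big(2^r\mathcal T_r(2\omega)-4\mathcal T_r(\omega)\big).$$

For $r=2$, the leading terms cancel, and this tensor has norm $O(\sqrt M)$. For $r=4$, it differs from $24\mathcal T_4$ by $O(\omega^2\sqrt M)$. For $r\ge6$, we have $|\mathcal T_r|^2\le B$, so its norm is at most $C^r\omega^{r-4}(\sqrt B+\sqrt M)$.

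A multilinear polynomial of degree $r$ with symmetric coefficient tensor $\mathcal T$ has squared norm at most $|\mathcal T|^2/r!$. Its gradient has squared norm at most $|\mathcal T|^2/(r-1)!$. Let $f_4$ have tensor $24\mathcal T_4$, and put $g=f-f_4$. Summing over degrees gives

$$\|f_4\|\le\sqrt{24B},\qquad\|\partial g\|\le C\big(\omega^2\sqrt B+\sqrt M\big).$$

Equations (18) and (21) now give Eq. (8). ∎

## References

1. B. Yoon, N. T. T. Nguyen, C. C. Chang and E. Rrapaj, *Lossy compression of statistical data using quantum annealer*, arXiv:2110.02142.
2. R. Hagen and P. Hedelin, *Robust vector quantization by linear mappings of block codes*, Proc. IEEE ISIT (1993).
3. A. Shevchenko, K. Kögler, H. Hassani and M. Mondelli, *Fundamental limits of two-layer autoencoders, and achieving them with gradient methods*, arXiv:2212.13468.
4. D. Hui and D. L. Neuhoff, *Asymptotic analysis of optimal fixed-rate uniform scalar quantization*, IEEE Trans. Inf. Theory 47 (2001).
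5. A. Fristrup, S. Pandey and A. Kariryaa, *ApexQuant: Data-free elastic quantization by residual re-isotropization*, arXiv:2610.07904.
6. A. Zandieh, M. Daliri, M. Hadian and V. Mirrokni, *TurboQuant: Online vector quantization with near-optimal distortion rate*, arXiv:2504.19874.
7. L. Liu, J. Shi and C. Ling, *Polar lattices for lossy compression*, IEEE Trans. Inf. Theory 67 (2021).
8. E. Abbe and A. Barron, *Polar coding schemes for the AWGN channel*, Proc. IEEE ISIT (2011).
9. W. K. Wootters and B. D. Fields, *Optimal state-determination by mutually unbiased measurements*, Ann. Phys. 191 (1989).
10. S. B. Korada and R. Urbanke, *Polar codes are optimal for lossy source coding*, arXiv:0903.0307.
11. J. Honda and H. Yamamoto, *Polar coding without alphabet extension for asymmetric models*, IEEE Trans. Inf. Theory 59 (2013).
12. J. A. Adell, A. Lekuona and Y. Yu, *Sharp bounds on the entropy of the Poisson law and related quantities*, IEEE Trans. Inf. Theory 56 (2010).
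13. V. V. Petrov, *Sums of Independent Random Variables*, Springer (1975), Chapter VII.
14. V. Guruswami and P. Xia, *Polar codes: Speed of polarization and polynomial gap to capacity*, arXiv:1304.4321.
15. S. B. Korada, *Polar Codes for Channel and Source Coding*, Ph.D. thesis, EPFL (2009).
16. S. G. Bobkov, F. Götze and H. Sambale, *Higher order concentration of measure*, Commun. Contemp. Math. 21 (2019).
17. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press (2013).
18. N. Gozlan, *A characterization of dimension free concentration in terms of transportation inequalities*, Ann. Probab. 37 (2009).
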